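\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\title{Smooth charged BTZ-like wormholes in all dimensions\\ and their radial stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ellis--Bronnikov wormhole has a growing radial mode, which persists in its known charged and spherical anti-de Sitter extensions. We couple its massless phantom scalar to Einstein--power-Maxwell gravity with $\Lambda<0$. In every dimension $n+1\geq3$ we obtain smooth, geodesically complete wormholes, magnetic or electric, static or rotating, whose two ends approach the charged BTZ-like solution. We compute their conserved quantities. We then prove that the static electric wormholes are linearly stable under radial perturbations, by constructing a positive conserved energy. The proof covers every allowed nonzero charge in three, four and five dimensions, and an explicit range of charges in all higher dimensions. It also yields radially stable spherical wormholes with an ordinary Maxwell field.
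\end{abstract}

\section{Introduction}

The bridge of Einstein and Rosen \cite{ER} pinches off before a signal can cross it \cite{FW}. A traversable throat needs matter that violates the null energy condition \cite{MT}. The simplest such matter is the massless phantom scalar of Ellis and Bronnikov \cite{EB}.

The main difficulty with these wormholes is stability. They have a growing radial mode \cite{GGS}. The mode survives electric charge \cite{Charged}, higher dimensions \cite{TS} and rotation in five dimensions \cite{Rot}. For neutral spherical throats it also survives a negative cosmological constant \cite{AdS}. Radially stable wormholes are known with other sources, such as negative-tension shells \cite{BV,KH}, special exotic fluids \cite{Fluid} and, numerically, scalars whose kinetic term changes sign \cite{BI}. Two earlier results are closest to ours. Kokubu and Harada \cite{KH} showed that charge together with $\Lambda<0$ can stabilize a thin shell. Begines et al.\ \cite{BFHM} computed the spectra of some neutral AdS wormholes with ghost scalars, and saw no evidence of instability in two single-field examples.

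The charged BTZ solution \cite{BTZ,MTZ} has a logarithmic gauge potential. This feature extends to $n+1$ dimensions if the Maxwell invariant is raised to the power $n/2$ \cite{HendiBH}. Hendi \cite{Hendi} found the magnetic solutions of that theory. He proposed to form a wormhole by joining two copies at the largest zero of the metric function, and left radial stability as an open problem. We shall see that this zero is an axis, and that solutions of this form have no smooth throat without a further source.

In this paper we take that source to be the Ellis--Bronnikov scalar. We find all static reflection-symmetric wormholes of this form and add rotation, so that the glued geometry of \cite{Hendi} is replaced by a smooth one with the same kind of ends. We then prove radial stability of the static electric solutions under explicit conditions, stated in Subsection~\ref{sec:energy}. To our knowledge, no charged wormhole and no spherical wormhole supported by this scalar was previously known to be radially stable.

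Section 2 shows the mechanism in three dimensions. Section 3 treats the solutions, their geometry and their conserved quantities in any dimension. Section 4 contains the stability proof, and Section 5 some remarks.

\section{$(2+1)$-dimensional charged BTZ wormhole}

We start from the Lagrangian $\mathcal R+2/l^2+(\partial\Phi)^2+\epsilon\mathcal F$, where $\mathcal F=F_{\mu\nu}F^{\mu\nu}$. For electric solutions we take $\epsilon=-1$, which is ordinary Maxwell theory. For magnetic solutions we take $\epsilon=+1$, the sign adopted in \cite{Hendi}. Let
\begin{equation}
ds^2=e^{2a}\left(\epsilon\,dz^2+r^2du^2\right)-\epsilon\, r^2dx^2,\qquad F=q\,e^{2a}du\wedge dz ,
\end{equation}
where $a$, $r=e^b$ and $\Phi$ depend on $u$. With a prime for $\partial_u$, the field equations say that $\Phi'$ is constant and that
\begin{equation}
b''=2e^{2a}\Big(\frac{r^2}{l^2}-q^2\Big),\qquad a''=\frac{2e^{2a}r^2}{l^2},\qquad b''=2a'b'+\Phi'^2 .
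\end{equation}
For $\Phi'=0$ and nonconstant $r$ we recover the charged BTZ solution, with $g^{rr}=r^2/l^2-M-2q^2\ln(r/l)$. For $\Phi'\neq0$ the last equation makes any zero of $b'$ a strict minimum $r_0$ of $r$, and the first requires $r_0>|q|l$. We show next, in any dimension, that such a minimum with $a'=0$ extends to a complete wormhole.

\section{Generalization to higher dimensions}

Put $m=n-1\geq1$ and $\Lambda=-nm/2l^2$, and consider
\begin{equation}
S=\frac1{16\pi}\int d^{n+1}x\sqrt{-g}\,\Big[\mathcal R-2\Lambda+m(\partial\Phi)^2+(\epsilon\mathcal F)^s\Big].
\end{equation}
The field equations are $\Box\Phi=0$, $\nabla_\mu[(\epsilon\mathcal F)^{s-1}F^{\mu\nu}]=0$ and
\begin{align}
G_{\mu\nu}+\Lambda g_{\mu\nu}={}&-m\Big(\partial_\mu\Phi\,\partial_\nu\Phi-\tfrac12g_{\mu\nu}(\partial\Phi)^2\Big)\nonumber\\
&+\epsilon(\epsilon\mathcal F)^{s-1}\Big(\tfrac12g_{\mu\nu}\mathcal F-2sF_{\mu\lambda}F_\nu{}^\lambda\Big).
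\end{align}
We treat together the BTZ-like power $s=n/2$ and the Maxwell power $s=1$. The theory of \cite{Hendi} is the case $s=n/2$, $\epsilon=1$ with constant $\Phi$.

\subsection{Static solution}

We take
\begin{equation}\label{metric}
ds^2=e^{2a}\left(\epsilon\,dz^2+r^{2m}du^2\right)+r^2d\Sigma_k^2,\qquad r=e^b .
\end{equation}
In the electric case $z=t$ is the time, and $d\Sigma_k^2$ is a complete $m$-dimensional Riemannian metric of constant curvature $k=0,\pm1$. In the magnetic case $z$ is spacelike, $k=0$, and $d\Sigma_0^2$ is flat and Lorentzian. For $n=2$ we set $k=0$.

The gauge field equation gives
\begin{equation}\label{F}
F=q\,r^{-m/(2s-1)}\,e^{2a}r^m\,du\wedge dz .
\end{equation}
Define
\begin{equation}
p=\frac{2sm}{2s-1}\geq2,\qquad P=\frac{2s-1}{m}\,(2q^2)^s .
\end{equation}
In the BTZ-like case $p=n$ and $P=(2q^2)^{n/2}$. The electromagnetic contribution to $G^\mu{}_\nu$ is $-mP/2r^p$ along $z$ and $u$, and $(p-m)P/2r^p$ along $\Sigma_k$. Let a subscript $b$ denote $r\,d/dr$, and put
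\begin{equation}\label{yf}
y(r)=\frac n{l^2}+\frac{(n-2)k}{r^2}-\frac P{r^p},\qquad f(r)=\frac{y_b}{2y}.
\end{equation}
The scalar equation is $\Phi''=0$. For either sign of $\epsilon$, the Ricci components along $\Sigma_k$, the component $R^z{}_z$ and the difference $R^u{}_u-R^z{}_z$ give
\begin{gather}
b''=e^{2a}r^{2m}y,\qquad a''=e^{2a}r^{2m}\left(y+\tfrac12y_b\right)=(1+f)\,b'',\label{ode}\\
b''=(m-1)b'^2+2a'b'+\Phi'^2 .\label{con}
\end{gather}
These are all the Einstein equations. Eqs.~(\ref{ode}) imply
\begin{equation}\label{b3}
b'''=2\left[a'+(m+f)b'\right]b'' ,
\end{equation}
so that $b''-(m-1)b'^2-2a'b'$ is constant. It is therefore enough to impose (\ref{con}) at one point.

Suppose first that $\Phi'=0$. Then (\ref{con}) is a homogeneous equation for $b'$, and $b'$ vanishes either everywhere or nowhere. The same holds for any Lagrangian $L(\mathcal F)$, since only $T^u{}_u=T^z{}_z$ was used; compare the no-go results of \cite{NoGo}. Hence $r$ cannot tend to infinity at two ends. In \cite{Hendi} the two copies are joined where $g_{\psi\psi}=0$. That locus has codimension two, so the copies touch along an axis, like two cones placed tip to tip. An embedding diagram at constant $\psi$ does not detect this.

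From now on $\Phi'\neq0$. By rescaling $u$ and $z$ we may set $\Phi=u$. A reflection-symmetric throat of radius $r_0$ at $u=0$ must then have the data
\begin{equation}\label{data}
r(0)=r_0,\qquad a'(0)=b'(0)=0,\qquad b''(0)=e^{2a(0)}r_0^{2m}y(r_0)=1 .
\end{equation}
These data exist exactly when
\begin{equation}\label{exist}
y(r_0)>0 ,
\end{equation}
and they determine a unique solution, with $a$ and $b$ even and analytic. For flat BTZ-like solutions, (\ref{exist}) reads $Pl^2<nr_0^n$.

\subsection{Properties of the solutions}

We now follow the solution for $u>0$. We have
\[
\frac{(r^2y)_b}{2r^2}=y+\tfrac12y_b=\frac n{l^2}+\Big(\frac p2-1\Big)\frac P{r^p}>0 .
\]
So $y>0$ on $[r_0,\infty)$, and therefore $b''>0$ and $r$ increases. Moreover $1+f$ is positive on $[r_0,\infty)$ and tends to $1$, so it lies between two positive constants. The same bounds hold for its weighted average
\begin{equation}\label{tau}
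\tau\equiv\frac{a'}{b'}=\frac{\int_0^u(1+f)\,b''\,du}{\int_0^u b''\,du}.
\end{equation}
Eq.~(\ref{con}) becomes
\begin{equation}\label{ric}
b''=1+(m-1+2\tau)\,b'^2 .
\end{equation}
The solution continues as long as $b'$ is finite, and by (\ref{ric}) $b'$ diverges at a finite value $u_*$. Near $u_*$ the function $-(1/b')'$ lies between positive constants. Thus $b'\asymp(u_*-u)^{-1}$, where $\asymp$ means that the ratio is bounded above and below. It follows that $r\to\infty$ and, by (\ref{tau}), that $\tau\to1$.

To identify the end, we use $r$ as a coordinate:
\begin{equation}
ds^2=\epsilon\,\sigma^2N\,dz^2+\frac{dr^2}{N}+r^2d\Sigma_k^2,\qquad
N=\frac{r^2y\,b'^2}{b''},\qquad \sigma=\frac{e^{2a}r^{m-1}}{b'} .
\end{equation}
By (\ref{ric}), $N/r^2\to1/l^2$. Define a mass function $\mathcal M$ by
\begin{equation}\label{mass}
N=(\nabla r)^2=\frac{r^2}{l^2}+k-\frac{\mathcal M+\Pi(r)}{r^{n-2}},
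\end{equation}
where $\Pi=P\ln(r/l)$ if $p=n$ and $\Pi=Pr^{n-p}/(n-p)$ otherwise. Differentiating and using (\ref{ode}) and (\ref{con}), we find
\begin{equation}
(\ln\sigma)'=-\frac1{b'},\qquad \mathcal M'=-\frac1\sigma .
\end{equation}
Hence $\sigma$ and $\mathcal M$ have finite limits $\sigma_*>0$ and $M$. Since $b'=\sigma Nr^{m-1}$, we obtain
\begin{equation}\label{asym}
b'\asymp(u_*-u)^{-1}\asymp r^n,\qquad \sigma=\sigma_*+O(r^{-2n}),\qquad \mathcal M=M+O(r^{-n}).
\end{equation}
In particular, for $s=n/2$ and $k=0$,
\begin{equation}\label{btz}
N=\frac{r^2}{l^2}-\frac{M+P\ln(r/l)+O(r^{-n})}{r^{n-2}},\qquad
A=\Big[q\ln\frac rl+\text{const}+O(r^{-2n})\Big]\sigma_*dz .
\end{equation}
Up to the error terms, these are the metric function and gauge potential of \cite{Hendi,HendiBH}. For $n=2$ they are those of the charged BTZ solution.

The proper radial distance $\ell$ ranges over the whole real line, because $d\ell\simeq l\,dr/r$ at the ends. Also $e^a\geq e^{a(0)}$ and $r\geq r_0$ everywhere, so there is no horizon and no axis. Along a geodesic, the conserved momenta then bound the velocities along $z$ and $\Sigma_k$, and the normalization of the tangent bounds the velocity along $\ell$. All geodesics are therefore complete. A radial light ray passes from one end to the other in finite coordinate time.

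We conclude that \emph{a static reflection-symmetric wormhole of the form (\ref{metric}), with charge parameter $q$ and throat radius $r_0$, exists if and only if $y(r_0)>0$. It is unique, smooth, traversable and geodesically complete, and both of its ends are asymptotically locally AdS.}

\subsection{Wormhole solutions with rotation parameters}

For $k=0$ we add rotation by the usual boost of periodic coordinates \cite{Stachel,Hendi}. Let $x^A$, $A=0,\dots,n-1$, be Minkowski coordinates, and let $v_A$ be a constant covector with $\eta^{AB}v_Av_B=\epsilon$. Substituting $\sigma_*dz=v_Adx^A$ and $l^2d\Sigma_0^2=(\eta_{AB}-\epsilon v_Av_B)dx^Adx^B$ in (\ref{metric}) and (\ref{F}) gives
\begin{equation}
ds^2=e^{2a}r^{2m}du^2+\frac{r^2}{l^2}\Big[\eta_{AB}+\epsilon(\Gamma-1)v_Av_B\Big]dx^Adx^B,\qquad
\Gamma=\frac{l^2e^{2a}}{\sigma_*^2r^2}.
\end{equation}
We now make any number of the angles $\psi^i=x^i/l$ periodic. The result is again a smooth and complete solution.

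For $k=0$ we have $f\geq0$ and $\tau\geq1$. So $\Gamma$ rises from a value $\Gamma_0>0$ at the throat to $1$ at the ends, and
\begin{equation}
g^{00}=-\frac{l^2}{r^2}\Big[1-\epsilon\,(\Gamma^{-1}-1)\,v_0^2\Big].
\end{equation}
When $g^{00}<0$ everywhere, $x^0$ is a time function and there are no closed causal curves. This holds for every electric solution, and for magnetic solutions with $(1+v_0^2)(1-\Gamma_0)<1$.

\subsubsection{Conserved quantities}

Let $s=n/2$. We use the counterterm stress tensor \cite{BK}, $8\pi T^A{}_B=(\Theta-m/l)\delta^A_B-\Theta^A{}_B$, rescaled by $(r/l)^n$. The extrinsic curvature $\Theta^A{}_B$ of a surface of constant $r$ has the eigenvalue $\sigma^{-1}\partial_r(\sigma\sqrt N)$ along $v$, and $\sqrt N/r$ in the other directions. With $M_r=M+P\ln(r/l)$, Eq.~(\ref{btz}) gives
\begin{equation}
16\pi l^{n-1}T_{AB}=(M_r-P)\,\eta_{AB}-\epsilon\,(nM_r-P)\,v_Av_B+o(1).
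\end{equation}
We subtract the logarithm at the scale $l$, as is done for the charged BTZ black hole \cite{MTZ}. The mass and angular momentum densities at either end are then
\begin{equation}
T^{00}=\frac{P-M-\epsilon(nM-P)v_0^2}{16\pi l^{n-1}},\qquad
J^i=-\frac{\epsilon(nM-P)\,v^0v^i}{16\pi l^{n-2}} .
\end{equation}
The flux of $(\epsilon\mathcal F)^{s-1}{*F}/4\pi$ gives the electric charge densities
\begin{equation}
Q=\pm\frac{q\,(2q^2)^{n/2-1}\,v^0}{4\pi l^{n-1}},
\end{equation}
with opposite signs at the two ends. As in \cite{Hendi}, a magnetic solution carries electric charge only when it rotates.

\section{Stability of the electric wormholes}

We now consider the static solutions with $\epsilon=-1$ and any $k$. A radial perturbation is one that preserves the warped form $g_{(2)}+r^2d\Sigma_k^2$, with $r$, $\Phi$ and $F$ defined on the two-dimensional base.

\subsection{Perturbation equation}

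The scalar equation says that $r^m{*d\Phi}$ is closed on the base. We call its potential $t$ and take $u=\Phi$. The metric then keeps the form (\ref{metric}), with $a$ and $b$ depending on $t$ and $u$. This gauge is regular at the throat. The gauge field keeps the form (\ref{F}) with constant $q$, which we hold fixed.

With a dot for $\partial_t$, the Ricci components along $\Sigma_k$ and the two trace-free components on the base give
\begin{gather}
b''-\partial_t\big(r^{2m}\dot b\big)=e^{2a}r^{2m}y,\qquad
\dot b'+\dot b\,b'-a'\dot b-(\dot a+m\dot b)\,b'=0,\\
b''-(m-1)b'^2-2a'b'+r^{2m}\big[\ddot b-(m-1)\dot b^2-2\dot a\dot b\big]=1 .
\end{gather}
Put $\alpha=\delta a$, $\beta=\delta b$ and
\begin{equation}
C=\beta'-\left[a'+(m-1)b'\right]\beta-b'\alpha .
\end{equation}
The linearized equations are $\dot C=0$ and
\begin{align}
\beta''-r^{2m}\ddot\beta&=2b''\left[\alpha+(m+f)\beta\right],\label{L1}\\
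\beta''+r^{2m}\ddot\beta&=2\left[a'+(m-1)b'\right]\beta'+2b'\alpha' .\label{L2}
\end{align}
The sum of (\ref{L1}) and (\ref{L2}) is $C'=0$, so $C$ is a constant. Varying (\ref{mass}) and using (\ref{con}), we find
\begin{equation}\label{dM}
\delta\mathcal M=r^{1-m}e^{-2a}\,(\beta-2b'C).
\end{equation}

At fixed $r$ the scalar perturbation is $-\beta/b'$. The standard Dirichlet condition for a massless field in AdS requires it to be $O(r^{-n})$. By (\ref{asym}), this means that $\beta$ is bounded. We call a smooth radial perturbation \emph{admissible} if
\begin{itemize}
\item it leaves the charge and the masses of the ends unchanged;
\item $\beta$ and each of its time derivatives are bounded in $u$, locally uniformly in $t$.
\end{itemize}
By (\ref{dM}) the masses change by $\mp2C/\sigma_*$, so admissible perturbations have $C=0$. The first condition is automatic for a mode $e^{-i\omega t}$ with $\omega\neq0$. We impose no parity, and the throat radius is free to change.

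With $C=0$, the function $\beta$ determines the whole perturbation through
\begin{equation}\label{alpha}
\alpha=\frac{\beta'}{b'}-(\tau+m-1)\beta .
\end{equation}
Eq.~(\ref{L1}) becomes
\begin{equation}\label{master}
\ddot\beta=-H\beta,\qquad H\beta=\frac1w\Big[-\Big(\frac{\beta'}{b'^2}\Big)'+U\beta\Big],
\end{equation}
where
\begin{equation}
w=\frac{r^{2m}}{b'^2},\qquad U=\frac{2(1+f-\tau)\,b''}{b'^2}=\frac{2\tau'}{b'} .
\end{equation}
The function $U$ is smooth and bounded, and $w$ is bounded near the ends. At the throat, $b'=u+O(u^3)$ and $w=r_0^{2m}/u^2+O(1)$.

Master equations of this type were derived in four dimensions in \cite{CPS,BI}. As noted in \cite{BI}, the norm $\int w\beta^2du$ diverges for perturbations that change the throat radius, so complex values of $\omega^2$ are not excluded in advance. We deal with this by using an indefinite inner product. The general tools, spaces with one negative direction \cite{Bognar} and the $S$-deformation \cite{IK}, are standard.

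\subsection{Three quadratic forms}

Let $\mathcal D$ be the space of smooth real functions on $(-u_*,u_*)$ for which $\beta$ and $\beta'/b'$ are bounded. In particular, $\beta'(0)=0$.

An admissible $\beta$ lies in $\mathcal D$. Near the throat this follows from (\ref{alpha}). Near $u_*$, Eq.~(\ref{master}) shows that $(\beta'/b'^2)'$ is bounded, so $\beta'/b'^2=c+O(u_*-u)$. By (\ref{asym}), a nonzero $c$ would make $\beta$ unbounded. Hence $c=0$ and $\beta'/b'$ is bounded. The same argument applies at $-u_*$ and to all time derivatives, with bounds locally uniform in $t$.

On $\mathcal D$ we define
\begin{align}
\langle\beta,\gamma\rangle&=\lim_{\delta\to0}\Big[\int_{|u|>\delta}w\beta\gamma\,du-\frac{2r_0^{2m}}{\delta}\,\beta(0)\gamma(0)\Big],\label{ip}\\
E(\beta,\gamma)&=\int\Big(\frac{\beta'\gamma'}{b'^2}+U\beta\gamma\Big)du .
\end{align}
Both are finite and symmetric, and $\langle\beta,\beta\rangle\geq0$ whenever $\beta(0)=0$. If $\beta$, $\gamma$ and $H\beta$ lie in $\mathcal D$, then
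\begin{equation}\label{sym}
\langle\gamma,H\beta\rangle=E(\gamma,\beta).
\end{equation}
To see this, integrate by parts over $|u|>\delta$. The boundary term $\gamma\beta'/b'^2$ vanishes at the ends. At $u=\pm\delta$ it contributes $2\gamma(0)\beta''(0)/\delta+O(\delta)$. This cancels the subtraction in (\ref{ip}), because $r_0^{2m}(H\beta)(0)=\beta''(0)$.

Next let $h(r)$ be either the constant $-\tfrac12$ or the function $f(r)$. Define an even function $G$ by $G'=\nu b'$, where $\nu=\tau+h$, and put $V=e^{-G}He^{G}$. Since $G''=(1+f+h)b''+h_bb'^2$, we have
\begin{equation}\label{V}
r^{2m}V=(1+f+h)\,b''-(h_b+\nu^2)\,b'^2 .
\end{equation}
Thus $V$ is smooth and even, with $V_0\equiv V(0)=G''(0)/r_0^{2m}$. At the ends $w\to0$, while $wV$ tends to $n/2-1/4$ or to $n-1$. Hence $V\to+\infty$ there.

For $u\neq0$ we have the identity
\[
\frac{\beta'^2}{b'^2}+U\beta^2=\frac{(\beta'-G'\beta)^2}{b'^2}+wV\beta^2+\Big(\frac{G'\beta^2}{b'^2}\Big)' .
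\]
Over $|u|>\delta$, the last term integrates to $-2r_0^{2m}V_0\beta(0)^2/\delta+O(\delta)$. The third form, $B=E-V_0\langle\cdot,\cdot\rangle$, therefore satisfies
\begin{equation}\label{B}
B(\beta,\beta)=\int\Big[\frac{(\beta'-G'\beta)^2}{b'^2}+w\,(V-V_0)\,\beta^2\Big]du .
\end{equation}

\subsection{Two inequalities}

We assume first that
\begin{equation}\label{S1}
\frac{pP}{r_0^{\,p}}>\frac{2(n-2)k}{r_0^2},
\end{equation}
that is, $f(r_0)>0$. By (\ref{V}) this gives $V_0>0$ for both choices of $h$.

The function $r^2y_b=pPr^{2-p}-2(n-2)k$ is non-increasing. As long as it is positive, $y_b$ decreases and $y$ increases, so $f$ decreases strictly. Afterwards $f\leq0$. Thus $f(r)<f(r_0)$ for all $r>r_0$, and (\ref{tau}) gives $\tau(u)<\tau(0)$ for $u\neq0$. We integrate by parts, noting that $(\tau-\tau(0))/b'$ vanishes at the throat and at the ends. This yields the first inequality,
\begin{equation}\label{I}
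I\equiv-E(1,1)=-2\int\frac{\tau'}{b'}\,du=2\int\big[\tau(0)-\tau\big]\frac{b''}{b'^2}\,du>0 .
\end{equation}

The second inequality is $V\geq V_0$. Differentiating (\ref{V}) with the help of (\ref{b3}), we obtain
\begin{equation}\label{Vp}
\frac{r^{2m}V'}{b'}=b''\Big[(f-h)_b+2(1+f+h)(f-h)\Big]+b'^2\Big[2m\nu^2+2(m-\nu)h_b-h_{bb}\Big].
\end{equation}
It is enough that both brackets be non-negative.

\emph{The choice $h=-\tfrac12$.} The second bracket is $2m\nu^2$. The first is
\[
f_b+2\big(f+\tfrac12\big)^2=\frac{(ry)_{bb}}{2ry}
=\frac{1}{2r^2y}\Big[\frac{nr^2}{l^2}+(n-2)k-(p-1)^2Pr^{2-p}\Big].
\]
The expression in square brackets increases with $r$. So $V\geq V_0$ provided that
\begin{equation}\label{S2}
\frac{(p-1)^2P}{r_0^{\,p}}\leq\frac n{l^2}+\frac{(n-2)k}{r_0^2}.
\end{equation}

\emph{The choice $h=f$, for $k=0$.} The first bracket vanishes. Here $f>0$ and $f_b=-f(p+2f)$, so the second bracket equals
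\[
2m\nu^2+f(p+2f)(2\nu-2m-p-4f),
\]
which increases with $\nu>0$. Since $f$ decreases, (\ref{tau}) gives $\tau\geq1+f$, and hence $\nu\geq1+2f$. The bracket is therefore at least
\begin{equation}
2m(1+2f)^2-(2m+p-2)\,f\,(p+2f).
\end{equation}
This polynomial is non-negative for all $f$ in the following cases:
\begin{equation}\label{S3}
\begin{array}{c|cccc}
(n,s)&(2,1)&(3,\tfrac32)&(4,2)&(3,1)\\ \hline
\text{polynomial}&4f^2+4f+2&6f^2+f+4&8f^2-8f+6&4(f-1)^2
\end{array}
\end{equation}
In these cases $V\geq V_0$ for every nonzero charge allowed by (\ref{exist}).

\subsection{A positive conserved energy}\label{sec:energy}

Suppose that (\ref{S1}) holds and that $V\geq V_0$. Since $V>V_0$ near the ends, (\ref{B}) shows that $B$ is positive definite. Put $K=-\langle1,1\rangle$. Then
\begin{equation}\label{B11}
B(1,1)=V_0K-I>0,
\end{equation}
so $K>0$.

For any $\chi\in\mathcal D$, the function $\chi-\chi(0)$ vanishes at the throat and so has non-negative square. Expanding that square gives
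\begin{equation}\label{rev}
\langle\chi,\chi\rangle\geq2\chi(0)\langle\chi,1\rangle+K\chi(0)^2\geq-\frac{\langle\chi,1\rangle^2}{K}.
\end{equation}
Now let $\beta$ and $H\beta$ lie in $\mathcal D$, and take $\chi=(H-V_0)\beta$. By (\ref{sym}), $\langle\chi,\gamma\rangle=B(\beta,\gamma)$ for every $\gamma\in\mathcal D$. Using (\ref{rev}), then the Cauchy--Schwarz inequality for $B$, and then (\ref{B11}), we get
\begin{align}
B(\beta,H\beta)&=\langle\chi,\chi\rangle+V_0B(\beta,\beta)\geq V_0B(\beta,\beta)-\frac{B(\beta,1)^2}{K}\nonumber\\
&\geq\Big[V_0-\frac{B(1,1)}{K}\Big]B(\beta,\beta)=\frac IK\,B(\beta,\beta).\label{gap}
\end{align}

Eq.~(\ref{sym}) also gives $B(\gamma,H\beta)=\langle H\gamma,H\beta\rangle-V_0E(\gamma,\beta)$, which is symmetric in $\beta$ and $\gamma$. For an admissible perturbation, the energy
\begin{equation}\label{energy}
\mathcal E=B(\dot\beta,\dot\beta)+B(\beta,H\beta)\ \geq\ B(\dot\beta,\dot\beta)+\frac IK\,B(\beta,\beta)
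\end{equation}
is therefore conserved, and $B(\beta,\beta)\leq K\mathcal E/I$ at all times.

By (\ref{B}), $B(\beta,\beta)$ controls the $L^2$ norm of $(e^{-G}\beta)'$ on any compact interval. It also controls the $L^2$ norm of $\beta$ on a compact interval where $V>V_0$. Together these control $\sup|\beta|$ on compact intervals. Finally $\alpha=(\beta'-G'\beta)/b'+(h-m+1)\beta$, so $B$ controls the local $L^2$ norm of $\alpha$ as well. For a mode, $H\beta=\omega^2\beta$, and the Hermitian extension of (\ref{gap}) shows that $\omega^2$ is real and at least $I/K$. We have proved the following result.

\medskip
\noindent\emph{Let a static electric wormhole satisfy (\ref{S1}). Suppose also that it satisfies (\ref{S2}), or that $k=0$ and $(n,s)$ appears in (\ref{S3}). Then it is linearly stable under radial perturbations. For every admissible perturbation, $\sup|\beta|$ and $\int\alpha^2du$ over any compact interval of $u$, including the throat, stay bounded for all time. Every admissible mode has a real frequency, with $\omega^2\geq I/K>0$.}
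\medskip

The main cases are these.
\begin{enumerate}
\item \textbf{BTZ-like wormholes} ($s=n/2$, $k=0$). In three, four and five dimensions they are radially stable throughout the charged range of existence, $0<Pl^2<nr_0^n$. In every dimension they are radially stable for
\begin{equation}
0<Pl^2\leq\frac{n\,r_0^n}{(n-1)^2}.
\end{equation}
\item \textbf{Spherical wormholes with a Maxwell field} ($s=1$, $k=1$). In four dimensions $p=4$ and $P=q^2$, and the conditions become
\begin{equation}
\frac{r_0^2}{2}<q^2\leq\frac19\Big(r_0^2+\frac{3r_0^4}{l^2}\Big).
\end{equation}
This range is non-empty when $r_0^2>7l^2/6$. In each higher dimension, (\ref{S1}) and (\ref{S2}) likewise leave a non-empty range once $r_0/l$ is large enough.
\item \textbf{Other throats.} All charged planar Maxwell wormholes in four dimensions are radially stable. So are all neutral hyperbolic wormholes ($q=0$, $k=-1$, $n\geq3$), for which (\ref{S2}) follows from (\ref{exist}).
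\end{enumerate}

\subsection{Non-radial modes of the neutral flat wormhole}

For $k=0$ and no gauge field we have $f=0$, $\tau=1$ and $r=r_0[\cos(\sqrt n\,u)]^{-1/n}$. With $h=-\tfrac12$, the proof of (\ref{gap}) goes through with $I=0$. Radial modes thus have $\omega^2\geq0$, and $\beta=1$ is a zero mode that rescales the throat. The background is Poincar\'e invariant, which lets us treat all other modes too.

Consider a perturbation of the metric and scalar proportional to $e^{-i\omega t+i\vec\kappa\cdot\vec x}$, with real $\vec\kappa$ and $\operatorname{Im}\omega>0$. Here $\vec x$ is scaled so that the slices have metric proportional to $-dt^2+d\vec x^2$. We impose Dirichlet conditions: near each end, in a gauge with $\delta g_{u\mu}=0$, both $\delta g_{AB}/r^2$ and $\delta\Phi$ are $O(r^{-n})$.

The number $\lambda=\omega^2-\vec\kappa^{\,2}$ does not lie in $[0,\infty)$. The linearized equations and boundary conditions are covariant under complex Lorentz transformations, so we may set $\vec\kappa=0$ and $\omega^2=\lambda$. The perturbation then splits under $O(m)$ into three parts.
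\begin{itemize}
\item The scalar part is an admissible radial mode. Since $\lambda\notin[0,\infty)$, it has $\beta=\alpha=0$.
\item The vector part consists of Kaluza--Klein one-forms $\mathcal A^i$ on the base, for which $r^{m+2}{*d\mathcal A^i}$ is constant. The constant vanishes because $\omega\neq0$, so this part is pure gauge.
\item Each trace-free component $\zeta$ of $\delta g_{ij}/r^2$ obeys $\zeta''+\lambda r^{2m}\zeta=0$, with $\zeta=O(u_*-|u|)$. Hence $\int|\zeta'|^2du=\lambda\int r^{2m}|\zeta|^2du$, which forces $\zeta=0$.
\end{itemize}
Therefore \emph{the neutral flat wormhole has no exponentially growing mode of any type, in any dimension, apart from pure gauge modes.} This is in line with the findings of \cite{BFHM}.

\section{Closing Remarks}

We have obtained charged BTZ-like wormholes, magnetic and electric, in every dimension. They keep the logarithmic ends and the rotation parameters of \cite{Hendi}, but have a smooth throat of nonzero area and are geodesically complete. The price is one massless phantom scalar, and we saw that some additional source is unavoidable. The metric functions of the charged solutions are defined by (\ref{ode}) and (\ref{data}); we have not found them in closed form.

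We have also shown that the radial instability of Ellis--Bronnikov wormholes can be removed without changing the scalar that supports them. A neutral flat throat in AdS can be rescaled at no cost in energy, and electric charge turns this zero mode into a stable oscillation. For a large spherical throat, a moderate charge is enough to overcome the destabilizing effect of the curvature of the sphere.

For the charged solutions our stability result is linear and radial, and it concerns the static electric branch. We have not proved stability of the magnetic or rotating charged solutions, whose perturbations involve further dynamical fields. Non-radial perturbations of the charged solutions also remain open, as do BTZ-like charges beyond (\ref{S2}) in six or more dimensions.

\end{document}
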